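\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\Ja}{\mathcal{J}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ya}{\mathcal{Y}}
\newcommand{\Za}{\mathcal{Z}}
\newcommand{\wU}{\widehat{U}}
\newcommand{\wV}{\widehat{V}}
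\newcommand{\wD}{\widehat{D}}

\begin{document}

\title{A high-dimensional analysis of stochastic matrix Riccati diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matrix Riccati diffusions describe the sample covariance of ensemble Kalman-Bucy filters. They are usually studied as small perturbations of the Riccati equation. This approach breaks down when the ensemble size $N$ is comparable with the dimension $r$, or smaller. This article determines the behavior of these diffusions in that regime, for arbitrary bounded and non-commuting coefficients. The mean and the resolvents of the sample covariance are given, up to an error of order $1/N$, by a forward and a backward Riccati equation coupled through two scalar functions. For the square root filter this system characterizes the saddle point of a concave-convex functional. We use this structure to make the estimates uniform in time for unstable and partially observed signals. We also derive a deterministic equation for the mean square error of this filter. Finally, we exhibit a constant inflation rate, computed from algebraic Riccati equations, under which the filter is stable once $N$ exceeds the number of non-stable modes by a fixed fraction of $r$. Its long time error, which is of order $r$, is obtained in closed form up to a bounded remainder.
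\end{abstract}

\section{Introduction}\label{sec-intro}

An ensemble Kalman-Bucy filter ({\tt EnKF}) replaces the solution of a matrix Riccati equation by the sample covariance of $N+1$ interacting particles in $\mathbb{R}^r$. This article is concerned with that covariance, and with the error of the filter, when $r/N$ is not small.

We fix an $(r\times r)$-matrix $A$, positive semi-definite matrices $R$ and $S=B'B$, an inflation rate $\delta\geq0$ and a switch $\kappa\in\{0,1\}$. We set
\[
\Lambda(Q):=AQ+QA'+\delta Q+R-QSQ\quad\mbox{and}\quad \Sigma(Q):=R+\kappa\,QSQ .
\]
The associated Riccati diffusion is
\begin{equation}\label{ric}
dQ_t=\Lambda(Q_t)\,dt+dM_t\quad\mbox{with}\quad dM_t=\frac{2}{\sqrt N}\left[Q_t^{1/2}\,d\Wa_t\,\Sigma(Q_t)^{1/2}\right]_{sym},
\end{equation}
where $\Wa_t$ has independent Brownian entries. We always work with the solution of rank at most $N$ produced by the particle system of Section~\ref{sec-enkf}. The case $\kappa=1$ is the filter with perturbed observations. The case $\kappa=0$ is the deterministic, or square root, filter \cite{sakov,lange}.

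Bishop, Del Moral and Niclas \cite{bdn} expanded (\ref{ric}) around the Riccati flow in powers of $N^{-1/2}$, for $\kappa=1$, $S>0$ and $N>8r$. Time-uniform fluctuation bounds are given in \cite{dt,bd,review} and, in discrete time, in \cite{dnr}. These are large sample results in a fixed dimension. The theory in dimension one is non-perturbative \cite{bdkr}, and Dyson-type equations for the eigenvalues of isotropic models appear in \cite{bd}.

Another line of work bounds the error in terms of an effective dimension which is small compared with $N$; see \cite{majda,ghattas} and, for signals without noise, \cite{csw}. For such signals the covariance collapses on the unstable and neutral subspace \cite{bocquet}. With signal noise, the need for inflation in reduced rank filters is discussed in \cite{grudzien}. Inflation rules based on the sampling error are derived in \cite{furrer,sacher,raanes}.

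When $R>0$ and $r/N$ is of order one, $Q_t$ is not close to the Riccati flow, and it may be singular at all times. To our knowledge, no equation for its mean or for the filtering error is available in this regime for general models. We show that both are governed by a single mechanism. Sampling noise acts through two scalar functions $(a,b)$, which change the coefficients of the Riccati equation according to
\begin{equation}\label{renorm}
A_b:=A+\frac{\delta-b}{2}\,I,\qquad R_a:=(1-a)R,\qquad S_a:=(1+\kappa a)S .
\end{equation}
These functions depend on the time at which the covariance is examined, and they solve a forward-backward system. For $\kappa=0$ the equilibrium $(a_*,b_*,P_*)$ of that system gives the long time spread of the ensemble. When $\delta=b_*$ it also gives the long time mean square error:
\[
\mbox{spread}=\tr(SP_*)+Na_*b_*+O(1),\qquad \mbox{error}=\tr(SP_*)+2Na_*b_*+O(1).
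\]

In the language of random matrices we construct a deterministic equivalent of $Q_t$; see \cite{mp,hln}. Vakili and Hassibi \cite{vakili} applied such methods to a different class of Riccati recursions, with random coefficient matrices. Our finite horizon argument follows a resolvent along characteristic curves, as in \cite{soosten,riabov}. The long time analysis rests on a concave-convex structure of the Riccati flow. We use it in the manner of the monotonicity and turnpike arguments of mean field games \cite{cllp}. The passage from finite to infinite horizons is a discrete form of the semigroup interpolation used in \cite{bdn}.

The rest of this section states the results. Section~\ref{sec-det} studies the forward-backward system. Section~\ref{sec-sto} contains the stochastic calculus, and Section~\ref{sec-proofs} the proofs of the theorems. Two technical lemmas are proved in the Appendix.

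\subsection{Some basic notation}

We write $\Sa_r^0$ for the cone of positive semi-definite matrices, and $\Vert\cdot\Vert$ and $\Vert\cdot\Vert_F$ for the spectral and Frobenius norms. For a random scalar or matrix, $\vertiii{X}_n:=\EE[\Vert X\Vert^n]^{1/n}$. For $P,G\in\Sa_r^0$ we set
\[
U(P,G):=(I+PG)^{-1}P,\qquad V(P,G):=(I+GP)^{-1}G,\qquad D(P,G):=(I+PG)^{-1}.
\]
The matrices $U$ and $V$ are symmetric, with $0\leq U\leq P$ and $0\leq V\leq G$. They satisfy
\begin{equation}\label{uv}
D=I-UG,\qquad PV=UG,\qquad V=G-GUG,\qquad U=P-PVP .
\end{equation}
We also have $DPD'\leq U$ and $VPV\leq V$. Note that $U(Q,0)=Q$, and that the traces of $U(Q,hI)$, $h>0$, determine the spectrum of $Q$.

We fix an arbitrary $L\geq1$. The initial matrix $Q_0\in\Sa_r^0$ is deterministic and has rank at most $N$. The letter $H$ denotes a matrix in $\Sa_r^0$. Unless otherwise stated,
\begin{equation}\label{standing}
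\max\left(\Vert A\Vert,\ \Vert R\Vert,\ \Vert S\Vert,\ \delta,\ \Vert Q_0\Vert,\ \Vert H\Vert,\ r/N\right)\leq L .
\end{equation}
The positive constants $C,c,\nu$, and those implied by $O(\cdot)$, may change from line to line. They depend only on $L$ and on their subscripts, and never on $r$ or $N$. For matrices, $O(\cdot)$ refers to the spectral norm. The long time results use the following observability condition, which allows $S$ to be singular:
\begin{equation}\label{O}\tag{O}
R\geq L^{-1}I\qquad\mbox{and}\qquad\int_0^1e^{sA'}Se^{sA}\,ds\geq L^{-1}I .
\end{equation}

A \emph{control} on $[0,t]$ is a continuous map $u=(a,b)$ with values in $[0,1]\times[0,\infty[$. Together with $P_0$ and $H$, it defines a forward and a backward flow in $\Sa_r^0$:
\begin{equation}\label{fb}
\begin{aligned}
\partial_sP_s&=\Lambda_{u_s}(P_s):=A_{b_s}P_s+P_sA_{b_s}'+R_{a_s}-P_sS_{a_s}P_s,\\
-\partial_sG_s&=A_{b_s}'G_s+G_sA_{b_s}+S_{a_s}-G_sR_{a_s}G_s,\qquad G_t=H .
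\end{aligned}
\end{equation}
We write $U_s=U(P_s,G_s)$ and $V_s=V(P_s,G_s)$.

Consider a family of controls $u^{t,H}$, indexed by the horizon and the terminal matrix, with $P_0=Q_0$. We set
\[
\Phi_t(H):=U(P^{t,H}_t,H)\quad\mbox{and}\quad \Phi_t:=\Phi_t(0)=P_t^{t,0}.
\]
The family is \emph{self-consistent} if each of its members satisfies, for $0\leq s\leq t$,
\begin{equation}\label{sc}
Na_s=\tr(V_sP_s)\qquad\mbox{and}\qquad Nb_s=\tr(V_sR)+\kappa\,\tr\left(S(\Phi_s-U_s)\right).
\end{equation}
When $\kappa=0$ these equations do not couple different members. We then also speak of a single self-consistent control, for any $P_0\in\Sa_r^0$.

\subsection{Statement of the main results}

The first theorem requires nothing beyond (\ref{standing}).

\begin{theo}\label{th1}
There is a unique self-consistent family. For any $n\geq2$, $N\geq12n$, $t\leq T$ and any symmetric matrix $F$,
\begin{equation}\label{main}
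\vertiii{\tr\left(F\left[U(Q_t,H)-\Phi_t(H)\right]\right)}_n\leq C_{n,T}\,\frac{\Vert F\Vert_F}{\sqrt N},
\qquad
\Vert\EE\left[U(Q_t,H)\right]-\Phi_t(H)\Vert\leq\frac{C_T}{N}.
\end{equation}
\end{theo}

Thus $\EE(Q_t)$ is within $C_T/N$ of $\Phi_t$. Normalized traces fluctuate at order at most $1/N$, and entries at order at most $N^{-1/2}$.

When $A=S=Q_0=0$ and $\delta=0$, the function $a$ is constant and (\ref{sc}) reduces to the Marchenko-Pastur equation. A formal linearization of (\ref{fb}) at $(a,b)=0$ gives the two trace terms in the bias formula of \cite[Theorem 1.3]{bdn}. In this sense $\Phi_t$ sums the contributions of all orders in $r/N$.

For $\kappa=0$, an \emph{equilibrium} is a constant solution $(a_*,b_*,P_*,G_*)$ of (\ref{fb}) and (\ref{sc}). Explicitly,
\begin{equation}\label{equil}
\begin{aligned}
A_{b_*}P_*+P_*A_{b_*}'+(1-a_*)R-P_*SP_*&=0,&\qquad Na_*&=\tr(V_*P_*),\\
A_{b_*}'G_*+G_*A_{b_*}+S-(1-a_*)G_*RG_*&=0,&\qquad Nb_*&=\tr(V_*R),
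\end{aligned}
\end{equation}
with $V_*=V(P_*,G_*)$. We also write $U_*=U(P_*,G_*)$. We consider the condition
\begin{equation}\label{E}\tag{E}
\kappa=0,\qquad N\leq Lr,\qquad\mbox{and there is an equilibrium with } a_*\leq1-1/L .
\end{equation}
Corollary~\ref{cor} below gives a simple criterion for (\ref{E}).

\begin{theo}\label{th2}
Assume (\ref{O}). There is $\gamma_0>0$, depending only on $L$, such that the constants in (\ref{main}) can be chosen independent of $T$ in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa\in\{0,1\}$ and $r/N\leq\gamma_0$;
\item[(ii)] condition (\ref{E}) holds.
\end{itemize}
In case (ii) there is a matrix $\Phi_\infty(H)$, independent of $Q_0$, such that $\Vert\Phi_t(H)-\Phi_\infty(H)\Vert\leq Ce^{-\nu t}$. Moreover $\Phi_\infty(G_*)=U_*$, and for $N\geq24$,
\begin{equation}\label{spread}
\left|\EE\left[\tr(SQ_t)\right]-\tr(SP_*)-Na_*b_*\right|\leq C\,(1+r\,e^{-\nu t}).
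\end{equation}
\end{theo}

Theorem~\ref{th1} is proved in Section~\ref{sec-p1}, and Theorem~\ref{th2} in Section~\ref{sec-p2}.

\subsection{Ensemble Kalman-Bucy filters}\label{sec-enkf}

Consider the signal and the observation
\[
dX_t=AX_t\,dt+R^{1/2}dW_t,\qquad dY_t=BX_t\,dt+d\widetilde W_t .
\]
The particles $X^1_t,\ldots,X_t^{N+1}$ start from deterministic positions. Let $m_t$ be their mean, and let $Q_t=N^{-1}\sum_i(X^i_t-m_t)(X^i_t-m_t)'$. They evolve according to
\begin{align*}
dX^i_t={}&AX^i_t\,dt+\frac{\delta}{2}(X^i_t-m_t)\,dt+R^{1/2}dW^i_t\\
&+Q_tB'\Big[dY_t-B\Big(m_t+\frac{1+\kappa}{2}(X^i_t-m_t)\Big)dt-\kappa\,d\widetilde W^i_t\Big].
\end{align*}
All the Brownian motions are standard and independent, and they are independent of $X_0$. We assume that $\EE\Vert m_0-X_0\Vert^2\leq Lr$.

Let $\mathsf O$ be an $((N+1)\times N)$-matrix whose columns are orthonormal and orthogonal to $(1,\ldots,1)'$. Set $Z_t=N^{-1/2}[X^1_t,\ldots,X^{N+1}_t]\,\mathsf O$. Then $Q_t=Z_tZ_t'$ and
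\begin{equation}\label{Z}
dZ_t=\Big(A_0-\frac{1+\kappa}{2}Q_tS\Big)Z_t\,dt+\frac1{\sqrt N}\left(R^{1/2}d\mathbb{W}_t-\kappa\,Q_tB'd\widetilde{\mathbb{W}}_t\right),
\end{equation}
where $A_0=A+\delta I/2$ and $\mathbb{W},\widetilde{\mathbb{W}}$ are independent Brownian matrices. It\^o's formula gives $dQ_t=\Lambda(Q_t)dt+dM_t$, where for any symmetric $F$,
\begin{equation}\label{bracket}
\begin{aligned}
d\langle\tr(FM)\rangle&=\frac4N\tr(FQF\Sigma)\,dt,\\
dM\,F\,dM&=\frac1N\left[\tr(FQ)\Sigma+\tr(F\Sigma)Q+QF\Sigma+\Sigma FQ\right]dt,
\end{aligned}
\end{equation}
with $\Sigma=\Sigma(Q)$. These are the brackets of (\ref{ric}), and this is the solution we use.

Let $\kappa=0$. The noises driving $m_t-X_t$ are independent of $Z$. Hence the conditional second moment matrix $\Xi_t$ of $m_t-X_t$, given $Z$, solves
\begin{equation}\label{Xi}
\partial_t\Xi_t=(A-Q_tS)\Xi_t+\Xi_t(A-Q_tS)'+\frac{N+2}{N+1}R+Q_tSQ_t .
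\end{equation}
We measure performance by the cumulative error
\[
\Ea(t):=\int_0^t\EE\Vert B(m_s-X_s)\Vert^2ds=\int_0^t\EE[\tr(S\Xi_s)]\,ds .
\]

\begin{theo}\label{th3}
Let $\kappa=0$ and $N\geq24$.

(i) Let $b^t,U^t,V^t$ be associated with $u^{t,0}$, and set $k^t_s=\exp\int_s^t(b^t_v-\delta)dv$. Let $\overline\Ea$ be the solution of the deterministic Volterra equation
\begin{equation}\label{volterra}
\overline\Ea(t)+\int_0^t(b^t_s-\delta)\,k^t_s\,\overline\Ea(s)\,ds=k^t_0\tr(V^t_0\Xi_0)+\int_0^tk^t_s\left[Nb^t_s+\tr\left(S(\Phi_s-U^t_s)\right)\right]ds .
\end{equation}
Then $|\Ea(t)-\overline\Ea(t)|\leq C_T$ for $t\leq T$.

(ii) Assume (\ref{O}) and (\ref{E}), with $b_*=\delta$. There is $N_0$, depending only on $L$, such that for all $N\geq N_0$, $t\geq0$ and $\tau>0$,
\begin{equation}\label{mse}
\EE\Vert m_t-X_t\Vert^2\leq Cr\quad\mbox{and}\quad
\left|\frac{\Ea(t+\tau)-\Ea(t)}{\tau}-\tr(SP_*)-2Na_*b_*\right|\leq C\left(1+\frac r\tau\right).
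\end{equation}
\end{theo}

When $b_*=\delta$ we have $A_{b_*}=A$. The inflation rate in (ii) is therefore found by solving one scalar equation for $a_*$, and then setting $\delta=\tr(V_*R)/N$.

\begin{cor}\label{cor}
Let $\kappa=0$ and assume (\ref{O}). Let $\Pi$ be a projection which commutes with $A$ and satisfies $\Vert e^{tA}\Pi\Vert\leq Le^{-t/L}$ for $t\geq0$. Let $r_0$ be the rank of $I-\Pi$, and suppose that
\[
r_0+r/L\leq N\leq Lr .
\]
Then (\ref{E}) holds for $\delta=0$. It also holds for some $\delta\leq C$ with $b_*=\delta$. In both statements $L$ is replaced by a larger constant depending only on $L$. In particular, Theorem~\ref{th2} applies to the filter without inflation, and (\ref{mse}) applies to the inflated filter.
\end{cor}

The choice $\Pi=0$ is always allowed. For a dissipative signal with few unstable modes, $N/r$ may be any small fixed number exceeding $r_0/r$, although the noise excites all $r$ directions. Theorem~\ref{th3} and Corollary~\ref{cor} are proved in Sections~\ref{sec-p3} and~\ref{sec-p4}.

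\subsection{An example and some open questions}

Let $A$ be skew-symmetric, $R=S=I$, $\kappa=0$ and $\gamma=r/N<2$. With $b_*=\delta$, the system (\ref{equil}) gives
\[
P_*=G_*^{-1}=\sqrt{1-a_*}\;I,\qquad a_*=\frac\gamma2,\qquad\delta=\frac{\gamma}{2\sqrt{1-\gamma/2}} .
\]
The error per coordinate of the Kalman-Bucy filter tends to $1$. For the ensemble filter with fixed $\gamma$, the long time error and spread per coordinate are respectively
\[
\frac1{\sqrt{1-\gamma/2}}+O(1/r)\qquad\mbox{and}\qquad\frac{1-\gamma/4}{\sqrt{1-\gamma/2}}+O(1/r).
\]
For instance, the choice $N=r$ multiplies the optimal error by $\sqrt2$. The formulae remain valid for $r/2<N<r$, where $Q_t$ is always singular.

Some questions are left open. For $\kappa=1$ our time-uniform estimates require $r/N\leq\gamma_0$, and we do not compute the error of the sample mean. For $\kappa=0$ and $\delta\neq b_*$ we determine the error on bounded time intervals only. We do not claim that $\delta=b_*$ is the best inflation rate.

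\section{Some properties of the forward-backward system}\label{sec-det}

\subsection{Controlled Riccati flows}

Given a control and its flows (\ref{fb}), we set
\[
K_s:=A_{b_s}-P_sS_{a_s}\quad\mbox{and}\quad J_s:=A_{b_s}-R_{a_s}G_s .
\]
We let $\Psi_{s,v}$, $s\leq v$, be the transition matrix of $J$. Time subscripts are dropped when no confusion can arise.

\begin{lem}\label{lem-id}
Let $G$ solve the backward equation, and suppose that $P\geq0$ solves $\partial_sP=\Lambda_u(P)+\Ya$. Then
\begin{equation}\label{dUV}
\partial_sU=JU+UJ'+R_a+D\Ya D',\qquad\partial_sV=-K'V-VK-S_a-V\Ya V .
\end{equation}
When $\Ya=0$ we also have
\begin{equation}\label{dual}
\partial_s\log\det(I+GP)=\tr(R_aG)-\tr(S_aP),\qquad\partial_s\tr(VP)=\tr(R_aV)-\tr(S_aU).
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_sU=D(\partial_sP)D'-U(\partial_sG)U$. Since $DP=U$, this equals
\[
(D+UG)A_bU+UA_b'(D+UG)'+DR_aD'-UGR_aGU+D\Ya D' .
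\]
Substituting $D=I-UG$ gives the first formula. The second follows in the same way from $\partial_sV=D'(\partial_sG)D-V(\partial_sP)V$. For (\ref{dual}), use $\partial_s\log\det(I+GP)=\tr(V\partial_sP)+\tr(U\partial_sG)$ and $\Lambda_u(P)=KP+PK'+R_a+PS_aP$, together with (\ref{uv}).
\end{proof}

The point of (\ref{dUV}) is that the equation for $U$ is linear, with coefficients that do not depend on $P$.

We call the data $(u,P_0,H)$ \emph{$\ell$-regular} if $a\leq1-1/\ell$ and $\max(b,\Vert P_0\Vert,\Vert H\Vert)\leq\ell$. In statements involving $\ell$, the constants may depend on it. In all our applications $\ell$ depends only on $L$. The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem-obs}
Assume (\ref{O}). Then $\tr S\geq cr$. Let $0<\vartheta\leq1$, and let $\partial_sE_s=(A+\lambda_sI-F_sS)E_s$ with $E_0=I$, $|\lambda_s|\leq\ell$ and $\int_0^\vartheta\Vert F_s\Vert^2ds\leq\ell$. Then $\int_0^\vartheta E_s'SE_s\,ds\geq c_\vartheta I$.
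\end{lem}

\begin{lem}\label{lem-ric}
Assume (\ref{O}) and $\max(\Vert P_0\Vert,\Vert H\Vert)\leq\ell$.

(i) For every control we have $\Vert P_s\Vert\leq C$. For $s\geq1$ this holds whatever $P_0$ is. If $a\leq1-1/\ell$ then $\Vert G_s\Vert\leq C$. For $s\leq t-1$ this holds whatever $H$ is.

(ii) Let the data be $\ell$-regular and let $0<\vartheta\leq1$. Then $P_s\geq c_\vartheta I$ for $s\geq\vartheta$, and $G_s\geq V_s\geq c_\vartheta I$ for $s\leq t-\vartheta$. The transition matrices of $K$ and $J$ from $s$ to $v$ have norm at most $Ce^{-\nu(v-s)}$.
\end{lem}

\subsection{A saddle point principle}

In the rest of Section~\ref{sec-det} we take $\kappa=0$. We write $\Ta(u)_s=N^{-1}(\tr(V_sP_s),\tr(V_sR))$, so that (\ref{sc}) reads $u=\Ta(u)$. We define
\begin{equation}\label{J}
\begin{aligned}
\Ja(a,b)&:=\log\det(I+HP_t)+\int_0^t\left[\tr(SP)+Nab\right]ds\\
&\phantom{:}=\log\det(I+G_0P_0)+\int_0^t\left[\tr(R_aG)+Nab\right]ds .
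\end{aligned}
\end{equation}
The two expressions agree by (\ref{dual}). Given a scalar function $h$, the derivatives $\xi$ and $\eta$ of $P$ with respect to $a$ and $b$ in the direction $h$ solve
\begin{equation}\label{xieta}
\partial_s\xi=K\xi+\xi K'-hR,\qquad\partial_s\eta=K\eta+\eta K'-hP,\qquad\xi_0=\eta_0=0 .
\end{equation}

\begin{prop}\label{prop-saddle}
The gradients of $\Ja$ in $a$ and $b$ are $Nb-\tr(VR)$ and $Na-\tr(VP)$. Its second derivatives in the direction $h$ satisfy
\begin{equation}\label{hess}
\partial_a^2\Ja\leq-2\int_0^t\tr(V\xi S\xi)\,ds,\qquad
\partial_b^2\Ja\geq\int_0^t\frac{\Vert S^{1/2}\eta\Vert_F^2}{1+\Vert P+PGP\Vert}\,ds .
\end{equation}
In particular, a self-consistent control $(a,b)$ satisfies $\Ja(\bar a,b)\leq\Ja(a,b)\leq\Ja(a,\bar b)$ for all controls $(\bar a,\bar b)$.
\end{prop}

\begin{proof}
If $\partial_s\zeta=K\zeta+\zeta K'+f$ and $\zeta_0=0$, then (\ref{dUV}) gives
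\[
\tr(V_t\zeta_t)+\int_0^t\tr(S\zeta)\,ds=\int_0^t\tr(Vf)\,ds .
\]
Applying this to $\xi$ and $\eta$ gives the gradients. The second derivatives of $P$ solve the same equation with $f=-2\xi S\xi$ and $f=-2\eta S\eta-2h\eta$. Therefore
\begin{align*}
\partial_a^2\Ja&=-\tr(V\xi V\xi)_t-2\int_0^t\tr(V\xi S\xi)\,ds,\\
\partial_b^2\Ja&=-\tr(V\eta V\eta)_t-2\int_0^t\left[\tr(V\eta S\eta)+h\tr(V\eta)\right]ds .
\end{align*}
This proves the first inequality.

For the second we may assume $P_0>0$, by continuity. We have
\[
\partial_sP^{-1}=-P^{-1}K-K'P^{-1}-S-P^{-1}R_aP^{-1}.
\]
All the terms containing $K$ cancel in the following derivative:
\[
\partial_s\tr(V\eta P^{-1}\eta)=-\tr(S\eta P^{-1}\eta)-\tr\left(V\eta(S+P^{-1}R_aP^{-1})\eta\right)-2h\tr(V\eta).
\]
We use it to eliminate $h\tr(V\eta)$, and obtain
\[
\partial_b^2\Ja=\tr\left(V\eta(P^{-1}-V)\eta\right)_t+\int_0^t\left[\tr\left(S\eta(P^{-1}-V)\eta\right)+\tr(V\eta P^{-1}R_aP^{-1}\eta)\right]ds .
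\]
Since $P^{-1}-V=(P+PGP)^{-1}$, all three terms are non-negative, and the middle one gives (\ref{hess}).
\end{proof}

\begin{lem}\label{lem-apriori}
Assume (\ref{O}) and (\ref{E}). There is $\ell$, depending only on $L$, such that the equilibrium and all self-consistent controls started at $Q_0$ are $\ell$-regular, whatever the horizon.
\end{lem}

\begin{proof}
Lemma~\ref{lem-ric}(i) bounds $P_*$ and $G_*$, and hence $b_*$. So the equilibrium is regular, and $V_*\geq cI$.

Let $(a,b)$ be self-consistent for $(Q_0,H)$ on $[0,t]$. Let $\Ja_*$ be the functional (\ref{J}) with boundary data $(P_*,G_*)$. We claim that
\begin{equation}\label{chain}
\Ja(a,b_*)\geq\Ja(a_*,b)\geq\Ja_*(a_*,b)-Cr\geq\Ja_*(a_*,b_*)-Cr .
\end{equation}
The outer inequalities are saddle point properties. For the middle one, we change $H$ into $G_*$ using the first line of (\ref{J}), and then $Q_0$ into $P_*$ using the second line. By Lemma~\ref{lem-ric}(i), every log-determinant involved lies in $[0,Cr]$.

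Let $\bar P$ be the forward flow of $(a,b_*)$ started at $Q_0$, and set $\Delta=\bar P-P_*=O(1)$. With $K_*=A_{b_*}-P_*S$ we have
\begin{equation}\label{Delta}
\partial_s\Delta=K_*\Delta+\Delta K_*'-\Delta S\Delta-(a-a_*)R .
\end{equation}
It follows that $\partial_s\tr(V_*\Delta)=-\tr(S\Delta)-N(a-a_*)b_*-\tr(V_*\Delta S\Delta)$, and so
\[
\Ja(a,b_*)-\Ja_*(a_*,b_*)=O(r)-\int_0^t\tr(V_*\Delta S\Delta)\,ds .
\]
By (\ref{chain}) this gives $\int_0^t\Vert S^{1/2}\Delta\Vert_F^2\,ds\leq Cr$.

Multiply (\ref{Delta}) by $S$, take the trace, and integrate over an interval $\Ia\subset[0,t]$. Since $\tr(SR)\geq cr$, the Cauchy-Schwarz inequality gives $\int_\Ia(a-a_*)\,ds\leq C(1+|\Ia|^{1/2})$. As $1-a_*\geq1/L$, there is $T_0\leq C$ such that
\begin{equation}\label{window}
\int_\Ia(1-a_s)\,ds\geq1\quad\mbox{for every interval $\Ia\subset[0,t]$ of length $T_0$.}
\end{equation}

In reversed time, $g=\Vert G\Vert$ satisfies almost everywhere
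\begin{equation}\label{g}
\dot g\leq C(1+g)-(1-a)g^2/L .
\end{equation}
Hence $z=1/(1+g)$ satisfies $\dot z\geq-Cz+(1-a)/L$. With (\ref{window}) and $\Vert H\Vert\leq L$, this gives $z\geq c$ on $[0,t]$. So $G$ is bounded, and $b\leq\tr(GR)/N\leq C$.

Finally, (\ref{dual}) and (\ref{sc}) give $\partial_s(1-a)\geq-b(1-a)\geq-C(1-a)$. The matrix $V_0Q_0$ has rank at most $N$. Its eigenvalues have the form $\lambda/(1+\lambda)$, where $\lambda\leq C$ is an eigenvalue of $G_0Q_0$. Thus $1-a_0\geq c$. This bounds $1-a$ from below on $[0,T_0]$, and (\ref{window}) does so at later times.
\end{proof}

\subsection{Stability estimates}

In this subsection we assume (\ref{O}) and $N\leq Lr$. We write $|\cdot|_2$ for the $\LL_2$-norm in time.

Take two sets of $\ell$-regular data $(u,P_0,H)$ and $(\bar u,\bar P_0,H)$, and set $h=\bar u-u$. We have
\begin{align*}
\partial_s(\bar P-P)&=\bar K(\bar P-P)+(\bar P-P)K'+O(|h|),\\
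-\partial_s(\bar G-G)&=\bar J'(\bar G-G)+(\bar G-G)J+O(|h|).
\end{align*}
Lemma~\ref{lem-ric}(ii) then gives
\begin{equation}\label{lipP}
\Vert\bar P_s-P_s\Vert\leq Ce^{-\nu s}\Vert\bar P_0-P_0\Vert+C\int_0^se^{-\nu(s-v)}|h_v|\,dv,
\end{equation}
and likewise $\Vert\bar G_s-G_s\Vert\leq C\int_s^te^{-\nu(v-s)}|h_v|\,dv$. On bounded sets, $\Ta$ and $\partial_s\Ta$ are Lipschitz functions of $(u_s,P_s,G_s)$ for the spectral norm. So the difference $d$ between the two values of $\Ta$ satisfies
\begin{equation}\label{lipT}
|d|_2+|\partial_sd|_2\leq C\left(\Vert\bar P_0-P_0\Vert+|h|_2\right).
\end{equation}

\begin{lem}\label{lem-stab}
Let $(u,P_0,H)$ and $(\bar u,P_0,H)$ be $\ell$-regular on $[0,t]$, with $t\geq1$. Suppose that $u=\Ta(u)$ and $\bar u=\Ta(\bar u)+\rho$, with $\rho$ of class $C^1$. Then
\[
|\bar u-u|_2\leq C\left(|\rho|_2+|\partial_s\rho|_2\right).
\]
\end{lem}

\begin{proof}
Write $h=(h_1,h_2)=\bar u-u$. By (\ref{lipT}),
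\begin{equation}\label{dh}
|\partial_sh|_2\leq C|h|_2+|\partial_s\rho|_2 .
\end{equation}
The gradient of $\Ja$ at $\bar u$ is $N(\rho_2,\rho_1)$. Concavity in $a$ and convexity in $b$ therefore give
\[
\Ja(a,\bar b)-\Ja(\bar a,b)\leq N|h|_2|\rho|_2 .
\]
The gradient at $u$ vanishes. By Taylor's formula, the left-hand side equals
\[
\int_0^1(1-\lambda)\left[\partial_b^2\Ja(a,b+\lambda h_2)-\partial_a^2\Ja(a+\lambda h_1,b)\right]d\lambda,
\]
where the derivatives are taken in the directions $h_2$ and $h_1$. The intermediate controls are $\ell$-regular. Fix $0<\vartheta\leq1/3$. By (\ref{hess}) and Lemma~\ref{lem-ric}(ii), for some $\lambda$ the corresponding solutions of (\ref{xieta}) satisfy
\begin{equation}\label{diss}
\int_\vartheta^{t-\vartheta}\omega_s\,ds\leq C_\vartheta|h|_2|\rho|_2,\qquad\omega:=r^{-1}\left(\Vert S^{1/2}\xi\Vert_F^2+\Vert S^{1/2}\eta\Vert_F^2\right).
\end{equation}

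We next recover local averages of $h$ from $\omega$. By (\ref{xieta}),
\[
h_1=\frac{2\tr(S\xi K')-\partial_s\tr(S\xi)}{\tr(SR)},\qquad h_2=\frac{2\tr(S\eta K')-\partial_s\tr(S\eta)}{\tr(SP)} .
\]
In each formula, $K$ and $P$ belong to the relevant intermediate control. For $s\geq\vartheta$ both denominators are at least $c_\vartheta r$, and their derivatives are $O(r)$.

Cut $[0,t]$ into $\lfloor t/\vartheta\rfloor\geq3$ equal intervals. On each interval $\Ia$ other than the first and the last, let $\chi_\Ia$ be the probability density obtained by rescaling a fixed smooth bump supported in $]0,1[$. An integration by parts gives
\[
\Big|\int\chi_\Ia\,h\,ds\Big|^2\leq C_\vartheta\int_\Ia\omega_s\,ds .
\]
Let $\widetilde\Ia$ be the union of $\Ia$ and its two neighbors. These sets cover $[0,t]$ with bounded overlap. Poincar\'e's inequality gives
\[
\int_{\widetilde\Ia}|h|^2ds\leq C\vartheta\,\Big|\int\chi_\Ia\,h\,ds\Big|^2+C\vartheta^2\int_{\widetilde\Ia}|\partial_sh|^2ds .
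\]
Summing over $\Ia$, and using (\ref{dh}) and (\ref{diss}), we obtain
\[
|h|_2^2\leq C_\vartheta|h|_2|\rho|_2+C\vartheta^2\left(|h|_2^2+|\partial_s\rho|_2^2\right).
\]
The last constant $C$ does not depend on $\vartheta$. We conclude by choosing $\vartheta$ with $C\vartheta^2\leq1/2$.
\end{proof}

The next proposition shows that the initial matrix is forgotten exponentially fast. It also shows that this matrix influences the controls only through normalized traces.

\begin{prop}\label{prop-forget}
Let $(u,P_0,H)$ and $(\bar u,\bar P_0,H)$ be $\ell$-regular and self-consistent on $[0,t]$, with $t\geq1$. Set $\Delta=U(P_0,\bar G_0)-U(\bar P_0,\bar G_0)$. There are symmetric matrices $F^i_s$, $1\leq i\leq4$, which depend only on $(\bar u,\bar G)$ and satisfy $\Vert F^i_s\Vert\leq Ce^{-\nu s}$, such that
\[
\Vert U_t-\bar U_t-\bar\Psi_{0,t}\Delta\bar\Psi_{0,t}'\Vert\leq Ce^{-\nu t}\,\varepsilon(\Delta),\qquad
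\varepsilon(\Delta)^2:=\frac1{N^2}\sum_{i}\int_0^t\tr(F^i_s\Delta)^2\,ds .
\]
In particular, $\Vert U_t-\bar U_t\Vert\leq Ce^{-\nu t}$.
\end{prop}

\begin{proof}
Let $\widetilde P$ be the forward flow of $\bar u$ started at $P_0$. By (\ref{dUV}),
\begin{equation}\label{lin}
U(\widetilde P_s,\bar G_s)-\bar U_s=\Delta_s:=\bar\Psi_{0,s}\Delta\bar\Psi_{0,s}' .
\end{equation}
By (\ref{uv}), the residual of $\bar u$ for the initial matrix $P_0$ is therefore
\[
\rho_s=N^{-1}\left(-\tr(\bar G_s\Delta_s),\ \tr(\bar G_sR\bar G_s\Delta_s)\right).
\]
Fix $\mu>0$, small compared with the rates in Lemma~\ref{lem-ric}(ii) and (\ref{lipP}). The four components of $e^{\mu s/2}(\rho_s,\partial_s\rho_s)$ have the form $N^{-1}\tr(F^i_s\Delta)$, and this defines $F^i_s$.

With $h=\bar u-u$, set
\[
x(s)=\int_s^t|h_v|^2dv,\qquad y(s)=e^{-\mu s}\varepsilon(\Delta)^2+\int_0^se^{-\mu(s-v)}|h_v|^2dv .
\]
By (\ref{lipP}) we have $\Vert P_s-\widetilde P_s\Vert^2\leq Cy(s)$.

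Fix $s\leq t-1$, and consider the problem on $[s,t]$ with initial matrix $P_s$. The control $u$ is self-consistent for it. The residual of $\bar u$ is $\rho$ plus the change in $\Ta(\bar u)$ caused by replacing $\widetilde P_s$ by $P_s$. By (\ref{lipT}), the squared $\LL_2$-norms on $[s,t]$ of this residual and of its derivative are at most $Cy(s)$. Lemma~\ref{lem-stab} gives $x(s)\leq Cy(s)$. Consequently
\[
\partial_s(x+y)=-\mu y\leq-c\,(x+y)\quad\mbox{on }[0,t-1],\qquad (x+y)(0)\leq C\varepsilon(\Delta)^2 .
\]
The function $x+y$ is non-increasing on all of $[0,t]$, so $\Vert P_t-\widetilde P_t\Vert^2\leq Ce^{-ct}\varepsilon(\Delta)^2$. Together with (\ref{lin}) this proves the first claim. The second follows because $\Vert\Delta\Vert\leq C$ and $\varepsilon(\Delta)\leq C$.
\end{proof}

\section{Stochastic matrix calculus}\label{sec-sto}

In this section $\kappa\in\{0,1\}$.

\subsection{Dimension-free moment bounds}

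\begin{lem}\label{lem-mom}
Let $p=1+N/4$, and let $\Vert Q_0\Vert$ be arbitrary. The solution of (\ref{Z}) does not explode, and $\vertiii{Q_t}_p\leq C_T(1+\Vert Q_0\Vert)$ for $t\leq T$. Under (\ref{O}) we also have $\vertiii{Q_t}_p\leq C$ for all $t\geq1$.
\end{lem}

\begin{proof}
Take deterministic vector paths with $\partial_sx_s=-A_0'x_s+S^{1/2}y_s$. Set $q=1+x'Qx$ and $\sigma=\Vert S^{1/2}Qx\Vert^2$. The drift of $q$ is $x'Rx+2y'S^{1/2}Qx-\sigma$. By (\ref{bracket}), its bracket grows at rate at most $4q(x'Rx+\sigma)/N$. So the drift of $q^p$ is at most
\[
pq^{p-1}\left(\tfrac32x'Rx+2\Vert y\Vert\sqrt\sigma-\tfrac12\sigma\right)\leq2p\,q^{p-1}\left(x'Rx+\Vert y\Vert^2\right).
\]
Taking $y=0$, with $x_0$ ranging over a basis, excludes explosion by localization. Localization and H\"older's inequality then give
\[
\vertiii{q_t}_p\leq\vertiii{q_s}_p+2\int_s^t\left(x_v'Rx_v+\Vert y_v\Vert^2\right)dv .
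\]
Let $x_t$ be a given unit vector. For the first bound we take $y=0$ and $s=0$. Under (\ref{O}), the Gramian $\int_0^1e^{-vA_0'}Se^{-vA_0}dv$ is at least $cI$. We can then take $s=t-1$ and steer $x_{t-1}=0$ to $x_t$ with $\Vert x_v\Vert+\Vert y_v\Vert\leq C$.

The unit sphere has a $1/4$-net with at most $9^r$ points, and $\Vert Q\Vert\leq2\max x'Qx$ over this net. Hence
\[
\vertiii{Q_t}_p\leq2\cdot9^{r/p}\sup_{\Vert x\Vert=1}\vertiii{x'Q_tx}_p .
\]
This ends the proof, since $r/p\leq4L$.
\end{proof}

Let $L_0\geq L$ be a constant which is at least twice the bound on $\vertiii{Q_t}_p$. It depends on $T$ in general, but not under (\ref{O}). For $0\leq j\leq p$, Markov's inequality gives
\begin{equation}\label{tail}
\EE\left[\Vert Q_t\Vert^j\,1_{\Vert Q_t\Vert>L_0}\right]\leq L_0^j\,2^{-N/4}.
\end{equation}

\subsection{Resolvents along the backward flow}

Let $u$ be any deterministic control, with backward flow $G$. We write $\wU_s,\wV_s,\wD_s$ for the values of $U,V,D$ at $(Q_s,G_s)$, and we set
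\[
\alpha_s:=N^{-1}\tr(\wV_sQ_s),\qquad\beta_s:=N^{-1}\tr(\wV_s\Sigma(Q_s)).
\]
Since $Q_s$ has rank at most $N$, we have $0\leq\alpha\leq1$. By (\ref{uv}), $0\leq\beta\leq C(\Vert G\Vert+\kappa\Vert Q\Vert)$.

\begin{lem}\label{lem-ito}
With $\widehat K=A_b-QS_a$ we have
\[
d\wU=(J\wU+\wU J'+R_a)\,ds+\wD\,d\Ya\,\wD',\qquad d\wV=-(\widehat K'\wV+\wV\widehat K+S_a)\,ds-\wV\,d\Ya\,\wV,
\]
where
\begin{equation}\label{Y}
d\Ya:=dM-\left[(\alpha-a)\Sigma+(\beta-b)Q+N^{-1}(Q\wV\Sigma+\Sigma\wV Q)\right]ds .
\end{equation}
\end{lem}

\begin{proof}
To second order, an increment $h$ of $Q$ changes $U$ by $D(h-hVh)D'$, and it changes $V$ by $-V(h-hVh)V$. We have $\Lambda_u(Q)=\Lambda(Q)-a\Sigma(Q)-bQ$. So (\ref{bracket}) gives $dQ-dM\,\wV\,dM=\Lambda_u(Q)\,ds+d\Ya$. The computation of Lemma~\ref{lem-id} now applies.
\end{proof}

Consider a family of controls $u^{t,H}$, where $t\leq T$ and $H$ ranges over a set of matrices which have norm at most $L$ and include $0$. Let $P_0=Q_0$ and $\Delta^{t,H}_s=\wU_s-U_s$. By (\ref{uv}),
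\begin{equation}\label{ab}
\begin{aligned}
N\alpha_s&=\tr(V_sP_s)+\tr(G_s\Delta^{t,H}_s),\\
N\beta_s&=\tr(V_sR)+\kappa\tr(S(\Phi_s-U_s))+\kappa\tr(S\Delta_s^{s,0})-\tr\left((G_sRG_s+\kappa S)\Delta_s^{t,H}\right).
\end{aligned}
\end{equation}
We call the family \emph{centered} if $u_s=(\EE\alpha_s,\EE\beta_s)$ for each of its members.

\begin{prop}\label{prop-conc}
If the family is self-consistent or centered, then (\ref{main}) holds. Moreover, for $n\geq2$ and $N\geq12n$,
\begin{equation}\label{conc}
\vertiii{\alpha_s-a_s}_n+\vertiii{\beta_s-b_s}_n\leq C_{n,T}/N,\qquad\Vert\EE\Delta_s^{t,H}\Vert\leq C_T/N .
\end{equation}
When $\kappa=0$ the same holds for a single self-consistent control. Under (\ref{O}) and $r/N\leq\gamma_0$, the constants do not depend on $T$.
\end{prop}

\begin{proof}
Until the last paragraph, constants may depend on $T$. Since $a\in[0,1]$ and $b\geq0$, the flows $P$ and $G$ are bounded. In both cases it follows that $b$ is bounded.

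Let $\mathsf e(s)$ be the supremum of $\vertiii{\tr(F\Delta_v^{t,H})}_n$ over the family, over $v\leq\min(s,t)$, and over symmetric $F$ with $\Vert F\Vert_F\leq1$. It is finite by Lemma~\ref{lem-mom}. By (\ref{ab}),
\begin{equation}\label{ab2}
\vertiii{\alpha_s-a_s}_n+\vertiii{\beta_s-b_s}_n\leq C\sqrt r\;\mathsf e(s)/N .
\end{equation}
In the centered case we use here that $\vertiii{X-\EE X}_n\leq2\vertiii{X-x}_n$ for any constant $x$.

Lemmas~\ref{lem-id} and~\ref{lem-ito} give
\begin{equation}\label{duhamel}
\Delta_s=\int_0^s\Psi_{v,s}\,\wD_v\,d\Ya_v\,\wD_v'\,\Psi_{v,s}' .
\end{equation}
From (\ref{uv}) and $\wD Q=\wU$ we get
\[
\Vert\wD Q\wD'\Vert\leq\Vert Q\Vert,\qquad\Vert\wD\Sigma\wD'\Vert\leq C(1+\Vert Q\Vert)^2,\qquad\Vert\wD Q\wV\Sigma\wD'\Vert\leq C(1+\Vert Q\Vert)^3 .
\]
Let $\mathsf d_v$ be the drift of $\wD\,d\Ya\,\wD'$. We split according to whether $\Vert Q_v\Vert\leq L_0$, and use (\ref{tail}), (\ref{ab2}) and $3n\leq p$. This gives
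\begin{equation}\label{drift}
\vertiii{\mathsf d_v}_n\leq C\sqrt r\;\mathsf e(v)/N+C_n/N,
\end{equation}
where the first constant does not depend on $n$.

By (\ref{bracket}), the bracket of the martingale part of $\tr(F\Delta_s)$ is at most
\[
CN^{-1}\Vert F\Vert_F^2\int_0^s\Vert\Psi_{v,s}\Vert^4(1+\Vert Q_v\Vert)^3\,dv .
\]
We apply the Burkholder-Davis-Gundy inequality to this part, and the bound $|\tr(FX)|\leq\sqrt r\Vert F\Vert_F\Vert X\Vert$ to the drift. For $\Vert F\Vert_F\leq1$ we obtain
\begin{equation}\label{gron}
\vertiii{\tr(F\Delta_s)}_n\leq\frac{C_n}{\sqrt N}+C\,\frac rN\int_0^s\Vert\Psi_{v,s}\Vert^2\,\mathsf e(v)\,dv .
\end{equation}
Gronwall's lemma gives $\mathsf e(T)\leq C_n/\sqrt N$. The remaining bounds follow from (\ref{ab2}), from (\ref{drift}), and by taking expectations in (\ref{duhamel}).

Now assume (\ref{O}) and $r/N\leq1/2$. Then $a\leq r/N\leq1/2$. By Lemmas~\ref{lem-ric}(i) and~\ref{lem-mom}, the quantities $P$, $G$ and $b$ are bounded independently of $T$. So the data are regular, and $\Psi$ decays exponentially. The constants in (\ref{ab2})--(\ref{gron}) are then independent of $T$, and $\mathsf e(T)\leq C_nN^{-1/2}+C(r/N)\,\mathsf e(T)$. It remains to choose $\gamma_0\leq1/2$ with $C\gamma_0\leq1/2$.
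\end{proof}

\section{Proof of the main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{th1}}\label{sec-p1}

By Proposition~\ref{prop-conc}, only existence and uniqueness remain to be proved.

For $k\geq1$, consider the model with matrices $A\otimes I_k$, $R\otimes I_k$, $S\otimes I_k$, $Q_0\otimes I_k$ and ensemble parameter $kN$. It satisfies (\ref{standing}) with the same $L$. For terminal matrices $H\otimes I_k$, its equations (\ref{fb}) and (\ref{sc}) reduce to those of the original model.

Let $Q^k$ be its Riccati diffusion, and let $\mathsf u^k(s,G)$ be the expectation of its pair $(\alpha,\beta)$ evaluated at $(Q^k_s,G\otimes I_k)$. This function takes values in $[0,1]\times[0,\infty[$ and is continuous in $s$. By Lemma~\ref{lem-mom}, it is locally bounded and locally Lipschitz in $G$, uniformly in large $k$. The same lemma shows that the functions
\[
\sigma^k_s:=(kN)^{-1}\,\EE\left[\tr((S\otimes I_k)Q^k_s)\right]
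\]
are locally Lipschitz, uniformly in large $k$. Along a subsequence they converge locally uniformly to some $\sigma$.

\emph{Existence.} For each $(t,H)$, solve the backward equation with the feedback $u_s=\mathsf u^k(s,G_s)$. The solution stays in a bounded subset of $\Sa_r^0$. This gives a centered family for the $k$-th model. By (\ref{ab}) and (\ref{conc}), its members satisfy
\[
Na_s=\tr(V_sP_s)+o(1),\qquad Nb_s=\tr(V_sR)+\kappa\left(N\sigma^k_s-\tr(SU_s)\right)+o(1)
\]
as $k\to\infty$, uniformly in $s\leq t$. We also have $N\sigma^k_t=\tr(SP^{t,0}_t)+o(1)$.

For fixed $(t,H)$ the flows $(P,G)$ are Lipschitz uniformly in $k$. They converge uniformly along a further subsequence, and by the last display so do the controls. The function $\sigma$ is the same for all $(t,H)$, so the limits form a self-consistent family.

\emph{Uniqueness.} A self-consistent family is also self-consistent for the $k$-th model. By (\ref{conc}), $u_s=\lim_k\mathsf u^k(s,G_s)$. Two such families therefore satisfy $|u_s-\bar u_s|\leq C_T\Vert G_s-\bar G_s\Vert$. Gronwall's lemma for the backward equation gives $G=\bar G$, and hence $u=\bar u$. \qed

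\medskip
When $\kappa=0$, this argument gives uniqueness for each $(Q_0,t,H)$ separately. By compactness, the solution then depends continuously on these data.

\subsection{Proof of Theorem~\ref{th2}}\label{sec-p2}

Case (i) is contained in Proposition~\ref{prop-conc}, so we assume (\ref{E}). We write $\Phi_t(H;Q)$ to display the initial matrix. We apply Lemma~\ref{lem-apriori} with $L_0$ in place of $L$. It shows that all self-consistent controls started at matrices of rank at most $N$ and norm at most $L_0$ are $\ell$-regular. Their restrictions to subintervals are self-consistent, and regular with a larger $\ell$.

\emph{Forgetting.} Let $t'\geq t\geq1$. We apply Proposition~\ref{prop-forget} on the last $t$ units of time. For any two such initial matrices $Q$ and $\bar Q$,
\begin{equation}\label{cauchy}
\Vert\Phi_{t'}(H;\bar Q)-\Phi_t(H;Q)\Vert\leq Ce^{-\nu t}.
\end{equation}
This gives the limit $\Phi_\infty(H)$. Comparing with the equilibrium instead gives $\Phi_\infty(G_*)=U_*$.

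\emph{Interpolation.} We may assume that $t\geq2$. Set $s_0=\max(t-N,0)$, and choose $s_0<\cdots<s_m=t$ with steps of length between $1$ and $2$. Then $m\leq N$. Set
\[
\Omega_j=\{\Vert Q_{s_j}\Vert\leq L_0\}\quad\mbox{and}\quad\Theta_j=1_{\Omega_j}\,\Phi_{t-s_j}(H;Q_{s_j}).
\]
By (\ref{tail}) and (\ref{cauchy}),
\[
\vertiii{\Theta_0-\Phi_t(H;Q_0)}_n+\vertiii{\Theta_m-U(Q_t,H)}_n\leq C_ne^{-c_nN}.
\]

On $\Omega_j$, let $(\bar u,\bar P,\bar G)$ be the self-consistent solution on $[s_j,t]$ started at $Q_{s_j}$, and set
\[
\Delta_j=U(Q_{s_{j+1}},\bar G_{s_{j+1}})-U(\bar P_{s_{j+1}},\bar G_{s_{j+1}}).
\]
Off $\Omega_j$ we set $\Delta_j=0$. The restriction of $\bar u$ to $[s_j,s_{j+1}]$ is self-consistent for the bounded terminal matrix $\bar G_{s_{j+1}}$. We apply Theorem~\ref{th1} with $T=2$, conditionally on the past at time $s_j$. For any symmetric $F$ known at that time, the conditional $\LL_n$-norm of $\tr(F\Delta_j)$ is at most $C_n\Vert F\Vert_F/\sqrt N$. The conditional mean of $\Delta_j$ is $O(1/N)$.

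On $\Omega_j\cap\Omega_{j+1}$ we apply Proposition~\ref{prop-forget} on $[s_{j+1},t]$. This yields
\begin{equation}\label{step}
\Theta_{j+1}-\Theta_j=\bar\Psi_{s_{j+1},t}\,\Delta_j\,\bar\Psi_{s_{j+1},t}'+O\left(e^{-\nu(t-s_{j+1})}\,\varepsilon(\Delta_j)\right)+\mathsf r_j,
\end{equation}
where $\mathsf r_j$ vanishes on $\Omega_j\cap\Omega_{j+1}$. For $j=m-1$ the formula holds without the middle term. By (\ref{tail}), $\vertiii{\mathsf r_j}_n\leq C_ne^{-c_nN}$.

The matrix $\bar\Psi$ and the matrices $F^i_s$ which define $\varepsilon$ are known at time $s_j$. Since $\Vert F_s^i\Vert_F\leq C\sqrt r\,e^{-\nu s}$, Minkowski's inequality gives $\vertiii{\varepsilon(\Delta_j)}_n\leq C_n/N$. Consequently
\begin{align*}
\vertiii{\tr\left(F(\Theta_{j+1}-\Theta_j-\mathsf r_j)\right)}_n&\leq C_n\,e^{-\nu(t-s_{j+1})}\,\Vert F\Vert_F/\sqrt N,\\
\Vert\EE(\Theta_{j+1}-\Theta_j-\mathsf r_j)\Vert&\leq C\,e^{-\nu(t-s_{j+1})}/N .
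\end{align*}
Summing over $j<m\leq N$ proves (\ref{main}) with constants independent of $t$.

\emph{The spread.} Take the constant control $(a_*,b_*)$, with $G\equiv G_*$. By (\ref{uv}) and (\ref{equil}),
\[
N(\alpha-a_*)=\tr(G_*(\wU-U_*)),\qquad N(\beta-b_*)=-\tr(G_*RG_*(\wU-U_*)).
\]
The estimates just proved, applied with $H=G_*$, give
\begin{equation}\label{abstar}
|\alpha_s-a_*|+|\beta_s-b_*|\leq Ce^{-\nu s}+\zeta_s\quad\mbox{with}\quad\vertiii{\zeta_s}_2\leq C/N .
\end{equation}
By (\ref{dual}) we have $\tr(\wV\Lambda_{u_*}(Q))=\tr(R_{a_*}G_*)-\tr(SQ)$ and $\tr(R_{a_*}G_*)=\tr(SP_*)$. By (\ref{bracket}), the drift of $\log\det(I+G_*Q_s)$ is therefore
\[
\tr(SP_*)+Na_*b_*-\tr(SQ)-N(\alpha-a_*)(\beta-b_*)-N^{-1}\tr(\wV Q\wV R).
\]
The last term is $O(1)$, because $\wV Q\wV\leq G_*$. We take expectations, average over $[0,t]$, and let $t\to\infty$. This gives $\tr(S\Phi_\infty(0))=\tr(SP_*)+Na_*b_*+O(1)$. Since $\Vert\EE(Q_t)-\Phi_\infty(0)\Vert\leq C(N^{-1}+e^{-\nu t})$, the estimate (\ref{spread}) follows. \qed

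\subsection{Proof of Theorem~\ref{th3}}\label{sec-p3}

Take a bounded deterministic control with a bounded backward flow, and set $\Va_s=N^{-1}\tr(\wV_s\Xi_s)$. Lemma~\ref{lem-ito} and (\ref{Xi}) give
\begin{equation}\label{dV}
d\Va=\left[(b-\delta)\Va-N^{-1}\tr(S\Xi)+f\right]ds+\Va\,d\Upsilon,
\end{equation}
where
\[
f=\frac{N+2}{N+1}\,\beta+\frac1N\tr(S(Q-\wU)),\qquad\Va\,d\Upsilon=-\frac1N\tr(\wV\Xi\wV\,d\Ya).
\]
When $\Va=0$ we have $\wV\Xi\wV=0$, and we set $d\Upsilon=0$.

We have $\wV^{1/2}Q\wV^{1/2}\leq I$ and $\wV^{1/2}R\wV^{1/2}\leq CI$. So by (\ref{Y}), the drift of $\Upsilon$ is $O(\epsilon_s)$, where
\[
\epsilon_s:=|\alpha_s-a_s|+|\beta_s-b_s|+1/N\leq C .
\]
By (\ref{bracket}) we also have $d\langle\Upsilon\rangle\leq CN^{-1}ds$. Finally, $0\leq f\leq C(1+\Vert Q\Vert)$. It\^o's formula for $\Va^4$, Gronwall's lemma and Lemma~\ref{lem-mom} then give, for any initial state,
\begin{equation}\label{V4}
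\sup_{s\leq T}\vertiii{\Va_s}_4\leq C_T\left(\Va_0+1+\Vert Q_0\Vert\right).
\end{equation}

\emph{Proof of (i).} Here the constants may depend on $T$. We use the control $u^{t,0}$, for which $\Va_t=0$. By (\ref{conc}),
\[
\vertiii{\epsilon_s}_2\leq C/N\quad\mbox{and}\quad N\,\EE f_s=Nb^t_s+\tr(S(\Phi_s-U^t_s))+O(1).
\]
Multiply (\ref{dV}) by $Nk^t_s$, integrate over $[0,t]$, and take expectations. We find that $\int_0^tk^t_s\,d\Ea(s)$ equals the right-hand side of (\ref{volterra}) up to $O(1)$. After an integration by parts, this says that $\Ea$ solves (\ref{volterra}) up to $O(1)$. The kernel is bounded and continuous. So (\ref{volterra}) has a unique continuous solution, and Gronwall's lemma ends the proof.

\emph{Proof of (ii).} We use the constant control $(a_*,b_*)$, with $G\equiv G_*$. The first term of the drift in (\ref{dV}) vanishes. Let $\Za$ be the stochastic exponential of $\Upsilon$. Then
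\begin{equation}\label{ratio}
\partial_s(\Va/\Za)=\left(f-N^{-1}\tr(S\Xi)\right)/\Za .
\end{equation}

Start from an arbitrary state $(Z_0,\Xi_0)$, with no bound on its norm, and fix an integer $T\geq2$. Let $\Omega$ be the event on which
\[
\sup_{s\leq T}|\log\Za_s|\leq C_1\quad\mbox{and}\quad\int_j^{j+1}\Vert Q_s\Vert^2ds\leq L_0^2\quad\mbox{for }1\leq j<T .
\]
We claim that $\PP(\Omega^c)\leq C_T/N$, for a constant $C_1$ which depends neither on $T$ nor on the initial state. By Lemma~\ref{lem-mom}, each integral condition fails with probability at most $2^{-N/4}$, and so does the condition $\Vert Q_1\Vert\leq L_0$. On $[0,1]$ we have $\epsilon_s\leq C$. If $\Vert Q_1\Vert\leq L_0$, then (\ref{abstar}) applies from time $1$. Hence $\int_0^T\epsilon_s\,ds\leq C$ outside an event of probability $C_T/N$. Doob's inequality controls the martingale part of $\Upsilon$, and the claim follows.

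Let $E_{j,s}$ be the transition matrix of $A-QS$. By (\ref{Xi}), $\Xi_s\geq E_{j,s}\Xi_jE_{j,s}'$. On $\Omega$, Lemma~\ref{lem-obs} therefore gives
\[
\int_j^{j+1}\tr(S\Xi_s)\,ds\geq c\tr(\Xi_j)\geq cN\Va_j\qquad(1\leq j<T).
\]
By (\ref{ratio}), on $\Omega$ we get $\Va_1/\Za_1\leq\Va_0+C\int_0^1f\,ds$, and for $1\leq j<T$,
\[
\Va_{j+1}/\Za_{j+1}\leq(1-c)\,\Va_j/\Za_j+C\int_j^{j+1}f\,ds .
\]
On $\Omega^c$ we use (\ref{V4}) and H\"older's inequality. Altogether,
\[
\vertiii{\Va_T}_2\leq\left(Ce^{-cT}+C_TN^{-1/4}\right)\Va_0+C_T(1+\Vert Q_0\Vert).
\]
Choose first $T$, and then $N_0$, so that the coefficient of $\Va_0$ is at most $1/2$.

We now return to the initial state of the theorem. We iterate the last bound, using the Markov property of $(Z,\Xi)$ and Lemma~\ref{lem-mom}. With (\ref{V4}) this gives $\sup_s\vertiii{\Va_s}_2\leq C$. Since $\wV=(G_*^{-1}+Q)^{-1}$, we have $\tr\Xi\leq CN(1+\Vert Q\Vert)\Va$. The first bound in (\ref{mse}) follows from the Cauchy-Schwarz inequality.

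Finally, we integrate (\ref{dV}) over $[t,t+\tau]$ and use (\ref{abstar}). This gives
\[
\Ea(t+\tau)-\Ea(t)=N\int_t^{t+\tau}\EE f_s\,ds+O(N+\tau).
\]
By Theorem~\ref{th2},
\[
N\,\EE f_s=Nb_*+\tr(SP_*)+Na_*b_*-\tr(SU_*)+O(1+re^{-\nu s}).
\]
The second identity in (\ref{dual}) gives $\tr(SU_*)=(1-a_*)Nb_*$. So the constant term equals $\tr(SP_*)+2Na_*b_*$, and (\ref{mse}) is proved. \qed

\subsection{Proof of Corollary~\ref{cor}}\label{sec-p4}

Let $0<\theta\leq1$ and $\lambda\geq0$. Consider the two algebraic Riccati equations in (\ref{equil}), with $1-a_*$ replaced by $\theta$ and $A_{b_*}$ replaced by $\widetilde A=A-\lambda I/2$. The model is controllable and observable. So these equations have unique positive definite solutions $P$ and $G$, which depend continuously on $(\theta,\lambda)$; see \cite{lancaster}.

Integrate the time derivatives of $e^{t\widetilde A}\Pi P\Pi'e^{t\widetilde A'}$ and $\Pi'e^{t\widetilde A'}Ge^{t\widetilde A}\Pi$ over $[0,\infty[$. This gives
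\[
\Pi P\Pi'\leq C\theta I\quad\mbox{and}\quad\Pi'G\Pi\leq CI .
\]
Let $x$ be in the range of $\Pi$. Then $\Vert x\Vert^4=(x'\Pi x)^2\leq(x'\Pi P\Pi'x)(x'P^{-1}x)$, and hence $x'Gx\leq C\theta\,x'P^{-1}x$. By the min-max principle, $GP$ has at least $r-r_0$ eigenvalues not exceeding $C\theta$. Therefore
\[
\tr(VP)\leq r_0+C\theta r .
\]
Since $N-r_0\geq r/L$ and $N\leq Lr$, there is $\theta_0\in\,]0,1[$, depending only on $L$, such that
\begin{equation}\label{edge}
\tr(VP)<N(1-\theta_0)\quad\mbox{when $\theta=\theta_0$, for all $\lambda\geq0$.}
\end{equation}

For $\theta\geq\theta_0$, Lemma~\ref{lem-ric}(i) gives $\tr(VR)/N\leq C_2$ for some constant $C_2$. With $\theta=1-a$, consider the map
\[
(a,b)\mapsto\left(\min\{1-\theta_0,\ \tr(VP)/N\},\ \tr(VR)/N\right)
\]
from $[0,1-\theta_0]\times[0,C_2]$ into itself. We take $\lambda=b$ for the first assertion, and $\lambda=0$ for the second. Brouwer's theorem gives a fixed point $(a_*,b_*)$. By (\ref{edge}) we have $a_*<1-\theta_0$, so the truncation is inactive. The fixed point is an equilibrium for $\delta=0$ in the first case, and for $\delta=b_*$ in the second. \qed

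\appendix
\section{Appendix: Some technical proofs}

\subsection*{Proof of Lemma~\ref{lem-obs}}

Taking the trace in (\ref{O}) gives $r/L\leq e^{2L}\tr S$.

For a unit vector $x$, the function $z\mapsto x'e^{zA'}Se^{zA}x$ is entire and bounded by $Le^{2L|z|}$. It is non-negative on the real line, and its integral over $[0,1]$ is at least $1/L$. By Montel's theorem, the set of all functions with these properties is compact. None of them vanishes identically on $[0,\vartheta]$. Hence $\int_0^\vartheta e^{sA'}Se^{sA}ds\geq c_\vartheta I$, with $c_\vartheta$ independent of the dimension.

The term $\lambda_s$ only multiplies $E_s$ by a scalar which is bounded above and below, so we may take $\lambda=0$. Then
\[
e^{sA}x=E_sx+\int_0^se^{(s-v)A}F_vSE_vx\,dv .
\]
By the Cauchy-Schwarz inequality, $\int_0^\vartheta\Vert S^{1/2}e^{sA}x\Vert^2ds\leq C\int_0^\vartheta\Vert S^{1/2}E_sx\Vert^2ds$. \qed

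\subsection*{Proof of Lemma~\ref{lem-ric}}

(i) We have $\Lambda_u(P)\leq\Lambda(P)$. Along the paths $(x,y)$ used in the proof of Lemma~\ref{lem-mom}, this gives $\partial_s(x'Px)\leq x'Rx+\Vert y\Vert^2$. The two choices of $y$ made there give the bounds on $P$. The inequality (\ref{g}) holds for every control and both values of $\kappa$. When $1-a\geq1/\ell$, comparison with a scalar Riccati equation gives the bounds on $G$.

(ii) The matrices $K$ and $J$ are now bounded. The inequality $\partial_sP\geq KP+PK'+cI$ gives the lower bound on $P$. Let $E_{s,v}$ be the transition matrix of $K$. By (\ref{dUV}), $V_s\geq\int_s^{s+\vartheta}E_{s,v}'SE_{s,v}\,dv$, and Lemma~\ref{lem-obs} gives the lower bound on $V$.

Along $\partial_sx=Kx$, for $s\geq1$, we have
\[
\partial_s(x'P^{-1}x)=-x'(S_a+P^{-1}R_aP^{-1})x\leq-c\,x'P^{-1}x .
\]
Along $\partial_sx=Jx$, for $s\leq t-1$, we have
\[
\partial_s(x'Gx)=-x'(S_a+GR_aG)x\leq-c\,x'Gx .
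\]
On these ranges both quadratic forms are comparable with $\Vert x\Vert^2$. The remaining unit interval contributes a bounded factor. \qed

\begin{thebibliography}{99}
\small

\bibitem{ghattas} O. Al-Ghattas and D. Sanz-Alonso. Non-asymptotic analysis of ensemble Kalman updates: effective dimension and localization. arXiv:2208.03246.

\bibitem{bd} A.N. Bishop and P. Del Moral. On the stability of matrix-valued Riccati diffusions. \emph{Electron. J. Probab.} 24 (2019), no. 84.

\bibitem{review} A.N. Bishop and P. Del Moral. On the mathematical theory of ensemble (linear-Gaussian) Kalman-Bucy filtering. \emph{Math. Control Signals Systems} 35 (2023), 835--903.

\bibitem{bdkr} A.N. Bishop, P. Del Moral, K. Kamatani and B. R\'emillard. On one-dimensional Riccati diffusions. \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{bdn} A.N. Bishop, P. Del Moral and A. Niclas. A perturbation analysis of stochastic matrix Riccati diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 884--916.

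\bibitem{bocquet} M. Bocquet, K.S. Gurumoorthy, A. Apte, A. Carrassi, C. Grudzien and C.K.R.T. Jones. Degenerate Kalman filter error covariances and their convergence onto the unstable subspace. \emph{SIAM/ASA J. Uncertain. Quantif.} 5 (2017).

\bibitem{cllp} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta. Long time average of mean field games. \emph{Netw. Heterog. Media} 7 (2012).

\bibitem{csw} X. Cheng, D. Sanz-Alonso and N. Waniorek. Time-uniform accuracy of ensemble Kalman filters with localization. arXiv:2609.23927.

\bibitem{dnr} P. Del Moral, B. Nasri and B. R\'emillard. Fluctuations and long-time stability of multivariate ensemble Kalman filters. arXiv:2601.17392.

\bibitem{dt} P. Del Moral and J. Tugaut. On the stability and the uniform propagation of chaos properties of ensemble Kalman-Bucy filters. \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{furrer} R. Furrer and T. Bengtsson. Estimation of high-dimensional prior and posterior covariance matrices in Kalman filter variants. \emph{J. Multivariate Anal.} 98 (2007).

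\bibitem{grudzien} C. Grudzien, A. Carrassi and M. Bocquet. Chaotic dynamics and the role of covariance inflation for reduced rank Kalman filters with model error. \emph{Nonlinear Process. Geophys.} 25 (2018).

\bibitem{hln} W. Hachem, P. Loubaton and J. Najim. Deterministic equivalents for certain functionals of large random matrices. \emph{Ann. Appl. Probab.} 17 (2007).

\bibitem{lancaster} P. Lancaster and L. Rodman. \emph{Algebraic Riccati Equations}. Oxford University Press, 1995.

\bibitem{lange} T. Lange and W. Stannat. On the continuous time limit of ensemble square root filters. \emph{Commun. Math. Sci.} 19 (2021).

\bibitem{majda} A.J. Majda and X.T. Tong. Performance of ensemble Kalman filters in large dimensions. \emph{Comm. Pure Appl. Math.} 71 (2018).

\bibitem{mp} V.A. Marchenko and L.A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Mat. Sb.} 72 (1967).

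\bibitem{raanes} P.N. Raanes, M. Bocquet and A. Carrassi. Adaptive covariance inflation in the ensemble Kalman filter by Gaussian scale mixtures. arXiv:1801.08474.

\bibitem{riabov} V. Riabov and L. Erd\H{o}s. Eigenstate thermalization hypothesis for Wigner-type matrices. arXiv:2403.10359.

\bibitem{sacher} W. Sacher and P. Bartello. Sampling errors in ensemble Kalman filtering. Part I: Theory. \emph{Mon. Weather Rev.} 136 (2008).

\bibitem{sakov} P. Sakov and P.R. Oke. A deterministic formulation of the ensemble Kalman filter: an alternative to ensemble square root filters. \emph{Tellus A} 60 (2008).

\bibitem{soosten} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. arXiv:1906.10677.

\bibitem{vakili} A. Vakili and B. Hassibi. A Stieltjes transform approach for studying the steady-state behavior of random Lyapunov and Riccati recursions. \emph{Proc. IEEE Conference on Decision and Control}, 2008.

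\end{thebibliography}

\end{document}
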